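# Model Misspecification in ABC: A Short Proof of the Limiting Posterior Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frazier, Robert and Rousseau showed that when the simulator cannot reproduce the observed summaries, the accept/reject ABC posterior concentrates on a pseudo-true value and has a non-Gaussian limiting shape. We give a short proof of their shape theorem. One exact identity for the acceptance event yields both the pointwise limit of the rescaled ABC likelihood and an integrable bound for it. Dominated convergence then settles both tolerance regimes together. The argument needs no prior mass condition, and it lowers the required tail exponent from $\kappa\ge k_\theta$ to $\kappa>k_\theta/2$, which is sharp. The printed statement of the theorem differs in several places from the one addressed by its original proof. We prove the latter, and show by examples that the corrections are necessary.

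## 1 Introduction

Many models in genetics, ecology and economics are easy to simulate but have likelihoods that cannot be evaluated. Approximate Bayesian computation (ABC) bases inference on the simulations alone; see Sisson et al. (2018) for an overview. Its basic form uses observed data $\mathbf y$, a prior $\Pi$, a simulator $P_\theta$, summaries $\eta(\cdot)$, a metric $d$ and a tolerance $\epsilon$.

> **Algorithm 1 (accept/reject ABC).** Repeatedly draw $\theta\sim\Pi$ and $\mathbf z\sim P_\theta$. Keep $\theta$ when $d(\eta(\mathbf z),\eta(\mathbf y))\le\epsilon$.

For correctly specified models, the large-sample law of the retained draws is described by Frazier et al. (2018) and Li and Fearnhead (2018); Lawless et al. (2023) allow summaries with different convergence rates. The misspecified case was treated by Frazier, Robert and Rousseau (2020), hereafter FRR. Their running example shows what changes.

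**Example 1.** The simulator produces $n$ independent $\mathcal N(\theta,1)$ variables, while the data are independent $\mathcal N(\theta_0,\sigma^2)$ with $\sigma^2>1$. The summaries are the sample mean and variance, compared in Euclidean distance. Their limits are $(\theta,1)$ and $(\theta_0,\sigma^2)$. With $\epsilon^*=\sigma^2-1$, the distance between these limits is
$$\sqrt{\epsilon^{*2}+(\theta-\theta_0)^2}=\epsilon^*+\frac{(\theta-\theta_0)^2}{2\epsilon^*}+O\big((\theta-\theta_0)^4\big).$$
The parameter thus enters the distance quadratically. Simulation noise, of order $n^{-1/2}$, enters linearly through the sample variance. The two effects balance when $|\theta-\theta_0|$ is of order $n^{-1/4}$. $\square$

FRR prove a concentration theorem (their Theorem 1) and a theorem giving the limiting posterior in total variation (their Theorem 2). Related concentration results appear in Bernton et al. (2019) and Legramanti et al. (2022), and Wang et al. (2022) obtain limiting shapes for a classifier-based version of ABC. We know of no proof of the shape theorem other than the original. That proof expands the squared distance and brackets the acceptance probability between two bounds with a slack parameter. It then partitions the parameter space differently in each tolerance regime, with a dyadic decomposition in the first and volume comparisons between ellipsoids in the second.

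Our proof keeps the distance unsquared and writes it exactly as the distance between the limits plus one scalar product. Slutsky's lemma applied to this expression gives the limit of the ABC likelihood, and the Cauchy–Schwarz inequality gives a dominating function. Both regimes are covered by the same lines.

The tools are standard. Rescaling, dominating and normalising is the classical route to the Bernstein–von Mises theorem (Ghosh and Ramamoorthi, 2003; Miller, 2021), and Fearnhead (2018) explains such rescaling informally for well-specified ABC. Bounding an acceptance probability by a tail probability of the summaries is the device behind the concentration theorems of Frazier et al. (2018) and FRR. Our contribution is to observe that this bound, on the right scale, is already an integrable envelope for the shape theorem.

Section 2 states both theorems and compares the second with its printed form. Section 3 contains a short discussion, and all proofs are in the appendix. References to FRR are to the arXiv version; we have not compared it with the journal text.

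## 2 The ABC Posterior Under Misspecification

Let $\Theta\subset\mathbb R^k$, where $k=k_\theta$, and let $|\cdot|$ be the Euclidean norm on $\mathbb R^k$. The data have law $P_0$. The summaries take values in $\mathbb R^{k_\eta}$, and $b_0$ and $b(\theta)$ denote their limits under $P_0$ and $P_\theta$. With tolerance $\epsilon_n$, the ABC likelihood, acceptance probability and posterior are
$$L_n(\theta)=P_\theta\big[d(\eta(\mathbf z),\eta(\mathbf y))\le\epsilon_n\big],\qquad \alpha_n=\int L_n\,d\Pi,\qquad d\Pi_\epsilon=\frac{L_n\,d\Pi}{\alpha_n}.$$

As in Marin et al. (2014) and FRR, misspecification means that
$$\epsilon^*=\inf_{\theta\in\Theta}d(b(\theta),b_0)>0,$$
which we assume throughout. Define the excess distance and the excess tolerance by
$$g(\theta)=d(b(\theta),b_0)-\epsilon^*,\qquad t_n=\epsilon_n-\epsilon^*.$$
We write $\Pr$ for the joint law of $(\theta,\mathbf z)$ in Algorithm 1 before acceptance, $\Phi$ for the standard normal distribution function, and $\lesssim$ for an inequality up to a constant factor. Assumptions carry the labels used by FRR.

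### 2.1 Concentration of the Posterior

Put $R=d(\eta(\mathbf z),b(\theta))$.

**[A0]** For some $v_{0,n}\to\infty$, $P_0[d(\eta(\mathbf y),b_0)\le v_{0,n}^{-1}]\to1$. (FRR print the inner inequality reversed, but use it in this form.)

**[A1]** There are $v_n\to\infty$, $u_0>0$ and a $\Pi$-integrable function $C(\theta)$ such that one of the following holds for all $\theta$ and $0<u\le u_0$.

- (i) $P_\theta[R>u]\le C(\theta)(v_nu)^{-\kappa}$, for some $\kappa>0$.
- (ii) $P_\theta[R>u]\le C(\theta)\exp\{-h_\theta(v_nu)\}$, and the $\Pi$-integral of the right side is $\lesssim\exp\{-m(v_nu)^\tau\}$, for some $m,\tau>0$.

**[A2]** There is $D>0$ such that, for all small $\delta>0$ and all large $M$, some set $S_\delta\subset\{g\le\delta\}$ satisfies the condition matching the case of [A1].

- (i) $D<\kappa$ and $\int_{S_\delta}(1-C(\theta)/M)\,d\Pi\gtrsim\delta^D$.
- (ii) $\int_{S_\delta}(1-C(\theta)\exp\{-h_\theta(M)\})\,d\Pi\gtrsim\delta^D$.

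**Theorem 1** (FRR, Theorem 1). *Assume [A0]–[A2]. Suppose that $t_n\to0$ and $w_n=t_n-Mv_n^{-1}-v_{0,n}^{-1}>0$, where $M$ is a sufficiently large constant. Let $M_n\to\infty$, and set*
$$\rho_n=M_nv_n^{-1}w_n^{-D/\kappa}\ \text{ in case (i)},\qquad \rho_n=M_nv_n^{-1}|\log w_n|^{1/\tau}\ \text{ in case (ii)}.$$
*If $\rho_n\to0$ and $\delta_n\ge\max\{4t_n,\rho_n\}$, then $\Pi_\epsilon[g(\theta)\ge\delta_n]=o_{P_0}(1)$.*

**Remark 1.** FRR require $\delta_n\ge M_nt_n$, which eventually implies $\delta_n\ge4t_n$. The proof in the appendix is a condensed form of theirs and is included for completeness. Theorem 2 does not depend on it.

### 2.2 Limiting Shape of the Posterior

From now on $d$ is induced by a scalar product $\langle\cdot,\cdot\rangle$ with norm $\|\cdot\|$. Let $\theta^*$ minimise $g$, and let $\Sigma_n(\theta)$ be positive-definite matrices. Write
$$\xi=\eta(\mathbf z)-b(\theta),\qquad \xi_0=\eta(\mathbf y)-b_0,\qquad Z_n=\Sigma_n(\theta)\xi,\qquad Z_n^0=\Sigma_n(\theta^*)\xi_0.$$
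Let $e=(b(\theta^*)-b_0)/\epsilon^*$. With $A$ the matrix in [A5] below, define $a\ne0$ by
$$\langle Aw,a\rangle=\langle w,e\rangle\quad\text{for all }w\in\mathbb R^{k_\eta}.$$
For the Euclidean scalar product, $a=A^{-1}e$.

**[A0′]** The minimiser $\theta^*$ is interior to $\Theta$ and well separated: $\inf_{|\theta-\theta^*|\ge\delta}g(\theta)>0$ for every $\delta>0$.

**[A1′]** Condition [A1] holds, and there are $c_0,\delta>0$ such that $P_\theta[\|\Sigma_n(\theta^*)\xi\|>u]\le c_0u^{-\kappa}$ whenever $|\theta-\theta^*|\le\delta$ and $0<u\le\delta v_n$.

**[A3]** The map $b$ is twice continuously differentiable at $\theta^*$, and the Hessian $H^*$ of $\|b(\theta)-b_0\|^2$ at $\theta^*$ is positive definite.

**[A4]** For each $M>0$, $P_\theta[\langle Z_n,a/\|a\|\rangle\le s]\to\Phi(s)$ uniformly over $|s|\le M$ and over $\theta$ in some neighbourhood of $\theta^*$.

**[A5]** The maps $\theta\mapsto\Sigma_n(\theta)/v_n$ are equicontinuous at $\theta^*$, and $\Sigma_n(\theta^*)/v_n$ converges to a positive-definite matrix $A$.

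**[A6]** The prior has a density $\pi$ that is continuous and positive at $\theta^*$.

**[A7]** $Z_n^0=O_{P_0}(1)$.

Let $\Pi_{z_n,\epsilon}$ be the law of $z_n(\theta-\theta^*)$ under $\Pi_\epsilon$.

**Theorem 2** (FRR, Theorem 2). *Assume [A0′], [A1′] and [A3]–[A7], with $\kappa>k/2$.*

*(i) If $v_n(\epsilon_n^2-\epsilon^{*2})\to2c\in\mathbb R$, then*
$$\|\Pi_{v_n^{1/2},\epsilon}-Q_c\|_{TV}=o_{P_0}(1),$$
*where $Q_c$ has density on $\mathbb R^k$ proportional to*
$$\Phi\left(\frac{c+\epsilon^*\langle Z_n^0,a\rangle}{\|a\|\epsilon^*}-\frac{x^\intercal H^*x}{4\|a\|\epsilon^*}\right).\tag{1}$$

*(ii) If $t_n\to0$ and $v_nt_n\to+\infty$, then, with $u_n=(\epsilon_n^2-\epsilon^{*2})^{1/2}$,*
$$\|\Pi_{u_n^{-1},\epsilon}-\mathcal U_{\{x^\intercal H^*x\le2\}}\|_{TV}=o_{P_0}(1),$$
*where $\mathcal U_B$ is the uniform distribution on $B$.*

**Remark 2 (corrections to the printed statement).** The statement printed in FRR disagrees with their proof in four places and cannot hold literally. In each place we follow their proof.

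1. Their statement defines $c$ and $u_n$ through $\epsilon_n-\epsilon^*$. Their proof defines them through $\epsilon_n^2-\epsilon^{*2}$. Each regime contains the same tolerance sequences under either convention, but the value of $c$ and the scale in (ii) change.
2. Their statement has $Ae$ in place of $a$, and a minus sign before the term in $Z_n^0$. Their proof uses the symbol $A(\theta^*)$ for the limit of $v_n\Sigma_n^{-1}$, and arrives at (1) up to a negligible change in the data term.
3. Their [A4] is printed for the direction $e$, but their proof applies it in the direction $a$. Both versions hold if $Z_n$ is asymptotically standard normal for the given scalar product, uniformly near $\theta^*$.
4. Their proof uses, without listing it as a hypothesis, that $\theta^*$ is interior and well separated. Separation is automatic if $\Theta$ is compact, $b$ is continuous and the minimiser is unique.

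Example 1 below shows that the first two corrections are needed. Proposition 1 does the same for the direction in [A4] and for separation.

**Remark 3 (hypotheses removed).** FRR also assume [A0], [A2], injectivity and global continuity of $b$, full rank of its Jacobian, $\kappa>1$ and $\kappa\ge k$. None of these is used here.

If the exponents in [A1](i) and [A1′] are read as different constants, our proof needs only that each exceeds $k/2$. FRR's hypotheses ensure this for the exponent in [A1](i) too. Indeed, [A2], [A0′], [A3] and [A6] give $\delta^D\lesssim\Pi[g\le\delta]\lesssim\delta^{k/2}$, so that $\kappa>D\ge k/2$.

**Example 1 (continued).** Take a normal prior, $v_n=\sqrt n$ and $\Sigma_n=\sqrt n\,A$ with $A=\operatorname{diag}(1,2^{-1/2})$. The law of $\sqrt n\,\xi$ does not depend on $\theta$, has bounded moments of every order and is asymptotically normal, so Theorem 2 applies. Here $\theta^*=\theta_0$, $H^*=2$, $e=(0,-1)^\intercal$ and $a=(0,-\sqrt2)^\intercal$.

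Let $s_y^2$ be the observed sample variance. In regime (i), the limiting density of $n^{1/4}(\theta-\theta_0)$ is proportional to
$$\Phi\left(\frac1{\sqrt2}\left\{\frac{2c-x^2}{2\epsilon^*}-\sqrt n\,(s_y^2-\sigma^2)\right\}\right).$$
A larger $s_y^2$ moves the data away from the model and makes acceptance less likely. The printed formula has the opposite dependence on $s_y^2$, and the factor $\sqrt2$ in place of $1/\sqrt2$. In regime (ii), the posterior spread is of order $t_n^{1/2}$, whereas the printed scale is $t_n$. $\square$

**Proposition 1.** *Conclusion (i) of Theorem 2 can fail after any one of the following changes:*

- *(a) [A4] is assumed for the direction $e$ instead of $a/\|a\|$;*
- *(b) $\theta^*$ is the unique minimiser of $g$ but is not well separated;*
- *(c) $\kappa=k/2$, for any given $k$.*

*In (a) and (b) it can fail even when all the hypotheses listed in Remark 3 hold.*

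## 3 Discussion

The proof explains the threshold $k/2$. At rescaled distance $|x|$ from $\theta^*$, acceptance requires a standardised deviation of the summaries of order at least $|x|^2$. The likelihood is therefore bounded by a multiple of $|x|^{-2\kappa}$, which is integrable at infinity exactly when $\kappa>k/2$.

Because the proof treats the unnormalised posterior, it also gives the acceptance probability. In regime (i), $v_n^{k/2}\alpha_n$ equals $\pi(\theta^*)$ times the integral of (1), up to $o_{P_0}(1)$. In regime (ii), $u_n^{-k}\alpha_n$ converges in probability to $\pi(\theta^*)\operatorname{Vol}\{x^\intercal H^*x\le2\}$.

The argument does not cover $v_nt_n\to-\infty$. Acceptance is then a rare event for every parameter value, and FRR give an example in which the posterior does not concentrate on $\theta^*$.

## References

Bernton, E., Jacob, P. E., Gerber, M. and Robert, C. P. (2019). Approximate Bayesian computation with the Wasserstein distance. *J. R. Stat. Soc. B*, 81, 235–269.

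Fearnhead, P. (2018). Asymptotics of ABC. In Sisson et al. (2018). arXiv:1706.07712.

Frazier, D. T., Martin, G. M., Robert, C. P. and Rousseau, J. (2018). Asymptotic properties of approximate Bayesian computation. *Biometrika*, 105, 593–607.

Frazier, D. T., Robert, C. P. and Rousseau, J. (2020). Model misspecification in approximate Bayesian computation: consequences and diagnostics. *J. R. Stat. Soc. B*, 82, 421–444. arXiv:1708.01974.

Ghosh, J. K. and Ramamoorthi, R. V. (2003). *Bayesian Nonparametrics*. Springer.

Lawless, C., Robert, C. P., Rousseau, J. and Ryder, R. J. (2023). Asymptotics of approximate Bayesian computation when summary statistics converge at heterogeneous rates. arXiv:2311.10080.

Legramanti, S., Durante, D. and Alquier, P. (2022). Concentration of discrepancy-based approximate Bayesian computation via Rademacher complexity. arXiv:2206.06991.

Li, W. and Fearnhead, P. (2018). Convergence of regression-adjusted approximate Bayesian computation. *Biometrika*, 105, 301–318.

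Marin, J.-M., Pillai, N. S., Robert, C. P. and Rousseau, J. (2014). Relevant statistics for Bayesian model choice. *J. R. Stat. Soc. B*, 76, 833–859.

Miller, J. W. (2021). Asymptotic normality, concentration, and coverage of generalized posteriors. *J. Mach. Learn. Res.*, 22.

Sisson, S. A., Fan, Y. and Beaumont, M. A., eds. (2018). *Handbook of Approximate Bayesian Computation*. CRC Press.

Wang, Y., Kaji, T. and Ročková, V. (2022). Approximate Bayesian computation via classification. *J. Mach. Learn. Res.*, 23. arXiv:2111.11507.

## A Proofs

Throughout, $n$ is taken sufficiently large.

### Proof of Theorem 1

On the event in [A0], the triangle inequality gives
$$\big|d(\eta(\mathbf z),\eta(\mathbf y))-\epsilon^*-g(\theta)\big|\le R+v_{0,n}^{-1}.$$
Hence every draw with $g(\theta)\le w_n$ and $R\le M/v_n$ is accepted. Also, every accepted draw with $g(\theta)\ge\delta_n$ has $R>\delta_n-2t_n\ge\rho_n/2$. Therefore
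$$\Pi_\epsilon[g\ge\delta_n]\le\frac{\Pr[R>\rho_n/2]}{\Pr[\theta\in S_{w_n},\ R\le M/v_n]}\lesssim w_n^{-D}\Pr[R>\rho_n/2].$$
The last step uses [A1] and [A2], with $M^\kappa$ in place of $M$ in case (i). By [A1], the right side is $\lesssim M_n^{-\kappa}$ in case (i) and $\lesssim w_n^{m(M_n/2)^\tau-D}$ in case (ii). Both tend to zero. $\blacksquare$

### Proof of Theorem 2

**Preliminaries.** In regime (i), put $r_n=v_n^{-1/2}$ and $\lambda=1$. In regime (ii), put $r_n=u_n$, $\lambda=0$ and $c=1/2$. In both regimes,
$$r_n\to0,\qquad \frac1{v_nr_n^2}\to\lambda,\qquad \frac{t_n}{r_n^2}\to\frac c{\epsilon^*}.\tag{2}$$

The total variation distance in the theorem is a deterministic function of $Z_n^0$; set it to $1$ if $\alpha_n=0$. By [A7], it suffices to show that this function tends to zero uniformly on compact sets, or equivalently along every convergent sequence of arguments. We may therefore treat $\eta(\mathbf y)$ as nonrandom, with $Z_n^0\to\zeta$. By [A5], $v_n\xi_0\to A^{-1}\zeta$.

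By [A3] and Taylor's formula at the interior minimum,
$$g(\theta^*+h)=\psi(h)+o(|h|^2),\qquad \psi(h)=\frac{h^\intercal H^*h}{4\epsilon^*}.\tag{3}$$
By [A5], $\|\Sigma_n(\theta^*)\xi\|\gtrsim v_n\|\xi\|$. So [A1′] gives some $\delta'>0$ such that
$$P_\theta[\|\xi\|>u]\lesssim(v_nu)^{-\kappa}\qquad\text{for }|\theta-\theta^*|\le\delta',\ 0<u\le\delta'.\tag{4}$$

**The identity.** Let $p=b(\theta)-b_0\ne0$ and $p'=\eta(\mathbf z)-\eta(\mathbf y)=p+\xi-\xi_0$. Factoring a difference of squares gives
$$\|p'\|-\|p\|=\langle p'-p,\hat e\rangle,\qquad \hat e=\frac{p'+p}{\|p'\|+\|p\|},\qquad\|\hat e\|\le1.$$
A draw is therefore accepted if and only if
$$g(\theta)+\langle\xi-\xi_0,\hat e\rangle\le t_n.\tag{5}$$

**Pointwise limit.** Fix $x\in\mathbb R^k$ and simulate at $\theta=\theta^*+r_nx$. By (4), $v_n\xi=O_P(1)$. Thus $p$ and $p'$ both tend to $\epsilon^*e$, and $\hat e\to e$ in probability.

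By [A5], $Z_n=Av_n\xi+o_P(1)$. By [A4],
$$\langle v_n\xi,e\rangle=\langle Z_n,a\rangle+o_P(1)\ \Rightarrow\ \|a\|N,\qquad N\sim\mathcal N(0,1).$$
Also $\langle v_n\xi_0,e\rangle\to\langle\zeta,a\rangle$. Divide (5) by $r_n^2$. Then (2), (3) and Slutsky's lemma give
$$L_n(\theta^*+r_nx)\to\ell(x):=\mathbb P\Big[\psi(x)+\lambda\big(\|a\|N-\langle\zeta,a\rangle\big)\le c/\epsilon^*\Big],\tag{6}$$
provided the limit variable has no atom at $c/\epsilon^*$.

In regime (i), (6) holds for every $x$, and $\ell$ is the function (1) with $\zeta$ in place of $Z_n^0$. In regime (ii), it holds outside the null set $\{x^\intercal H^*x=2\}$, and $\ell$ is the indicator of $\{x^\intercal H^*x\le2\}$. In both regimes, $0<\int\ell<\infty$.

**Domination.** By (2), there is $K>0$ with $t_n+\|\xi_0\|\le Kr_n^2$. By (5) and the Cauchy–Schwarz inequality, acceptance forces $\|\xi\|\ge g(\theta)-Kr_n^2$. Hence
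$$L_n(\theta)\le P_\theta\big[\|\xi\|>g(\theta)/2\big]\qquad\text{whenever }g(\theta)>2Kr_n^2.\tag{7}$$

Using (3) and [A6], choose a ball $U\subset\Theta$ centred at $\theta^*$, of radius at most $\delta'$, on which $\pi$ is bounded and $\beta|\theta-\theta^*|^2\le g(\theta)\le\delta'$ for some $\beta>0$. If $\theta^*+r_nx\in U$ and $\beta|x|^2>2K$, then (7), (4) and (2) give
$$L_n(\theta^*+r_nx)\lesssim(v_nr_n^2|x|^2)^{-\kappa}\lesssim|x|^{-2\kappa}.$$
Since also $L_n\le1$, the function $x\mapsto(\mathbf 1_U\pi L_n)(\theta^*+r_nx)$ is bounded by a constant multiple of $\min\{1,|x|^{-2\kappa}\}$. This bound is integrable because $2\kappa>k$. By (6), [A6] and dominated convergence, the function converges to $\pi(\theta^*)\ell$ in $L^1(\mathbb R^k)$.

Outside $U$, [A0′] gives $g\ge\gamma$ for some $\gamma\in(0,u_0]$. By (7), (2) and either case of [A1], the remaining mass on the $x$ scale is
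$$r_n^{-k}\int_{\Theta\setminus U}L_n\,d\Pi\le r_n^{-k}\Pr\big[\|\xi\|>\gamma/2\big]\lesssim v_n^{k/2-\kappa}\to0.$$

**Conclusion.** We have shown that
$$(\pi L_n)(\theta^*+r_n\,\cdot\,)\to\pi(\theta^*)\,\ell\quad\text{in }L^1(\mathbb R^k).\tag{8}$$
In particular, $r_n^{-k}\alpha_n\to\pi(\theta^*)\int\ell>0$. Normalising (8) shows that the density of $\Pi_{r_n^{-1},\epsilon}$ converges in $L^1$ to $\ell/\int\ell$. This proves (ii).

For (i), the function (1) also converges to $\ell$ in $L^1$. Indeed, it converges pointwise because $Z_n^0\to\zeta$, and it is bounded by the integrable function $\Phi(K'-\psi(x)/\|a\|)$ for some constant $K'$. Hence $Q_c$ and $\Pi_{v_n^{1/2},\epsilon}$ have the same limit in total variation. $\blacksquare$

### Proof of Proposition 1

In each example the scalar product is Euclidean, $\eta(\mathbf y)=b_0=0$, $\theta^*=0$ and $\epsilon^*=1$. Let $N$ be a standard normal variable and $G$ a standard normal vector. Unless stated otherwise, $\Sigma_n=v_nI$. In (a) and (b), the noise is Gaussian with a law not depending on $\theta$, so the tail conditions hold for every $\kappa$, and [A2] holds with $D=1/2$.

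**(a)** Take the uniform prior on $[-1,1]$ and
$$b(\theta)=(\theta,1)^\intercal,\qquad \eta(\mathbf z)=(\theta+N/v_n,\,1)^\intercal,\qquad \Sigma_n=v_n\begin{pmatrix}1&1\\1&2\end{pmatrix}.$$
Then $e=(0,1)^\intercal$ and $Z_n=(N,N)^\intercal$, so $\langle Z_n,e\rangle$ is exactly standard normal.

For $\epsilon_n^2=1+1/v_n$, acceptance means $|v_n^{1/2}\theta+v_n^{-1/2}N|\le1$. The posterior of $v_n^{1/2}\theta$ therefore converges to the uniform law on $[-1,1]$. Every density of the form (1), with any choice of constants, is positive on all of $\mathbb R$, so the conclusion fails.

**(b)** Take the Cauchy prior on $\mathbb R$ and
$$b(\theta)=\big(1+\theta^2\exp(-\theta^2)\big)(\cos\arctan\theta,\ \sin\arctan\theta)^\intercal,\qquad \eta(\mathbf z)=b(\theta)+G/v_n.$$
The map $b$ is smooth and injective, with nonzero derivative at $0$. The function $g(\theta)=\theta^2\exp(-\theta^2)$ vanishes only at $0$, and $H^*=4$.

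Let $\epsilon_n=1+2/v_n$. Every draw with $|\theta|\ge\log v_n$ and $\|G\|\le1$ is accepted, so $\alpha_n\gtrsim1/\log v_n$. An accepted draw with $|\theta|\le1$ satisfies $\theta^2\le3g(\theta)\le3(2+\|G\|)/v_n$, so $\int_{-1}^1L_n\,d\Pi\lesssim v_n^{-1/2}$. Hence $\Pi_\epsilon([-1,1])\to0$.

**(c)** Take the uniform prior on the unit ball of $\mathbb R^k$, and $b(\theta)=(\theta^\intercal,1)^\intercal$. Let $\eta(\mathbf z)=0$ with probability $v_n^{-k/2}$, and let $\eta(\mathbf z)=b(\theta)+G/v_n$ otherwise. For $0<u\le1$,
$$P_\theta[\|\xi\|>u]\le v_n^{-k/2}+\mathbb P[\|G\|>v_nu]\lesssim(v_nu)^{-k/2}.$$
So [A1′] holds with $\kappa=k/2$, and [A0′] and [A3]–[A7] hold as well.

Let $\epsilon_n=1$. Applying (8) to the purely Gaussian simulator shows that the Gaussian component contributes $O(v_n^{-k/2})$ to $\alpha_n$. Thus $\alpha_n\lesssim v_n^{-k/2}$, while $L_n(\theta)\ge v_n^{-k/2}$ for every $\theta$. The posterior therefore dominates a fixed positive multiple of the prior, and does not concentrate at $\theta^*$. $\blacksquare$
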